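\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\def\pf{\noindent{\it Proof:}~}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathscr{L}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\RCD}{RCD}

\begin{document}

\title[Sharp large time bounds for the heat kernel]{Sharp bounds for the large time behavior of the heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the limit points of $V(\sqrt t)H(x,y,t)$, as $t\to\infty$, on open $n$-manifolds with nonnegative Ricci curvature. We prove that the constant $\omega(n)(4\pi)^{-n/2}$ in P. Li's theorem is a lower bound on every such manifold, and that it is the limit exactly when $V(2r)/V(r)\to 2^n$. For nonnegative sectional curvature, and more generally when the tangent cones at infinity are metric cones, the sets of limit points which occur are exactly the closed subintervals of $[\omega(n)(4\pi)^{-n/2},\pi^{-1/2}]$. In particular the limit can fail to exist in every dimension $n\geq2$, where G. Xu's example had dimension $8$. For $n\geq 3$ we show that the limit can fail to exist even if $V(r)$ is asymptotic to a power of $r$, and that the bound $\pi^{-1/2}$ is false without the assumption on tangent cones.
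\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M^n,g)$, $n\geq2$, be a complete noncompact Riemannian manifold with $Rc\geq0$, and let $H(x,y,t)$ be the heat kernel of $\frac{\partial}{\partial t}-\Delta$. We write $V(r)=V_y(r)$ for the volume of the ball $B(y,r)$. The Gaussian estimates of P. Li and S-T. Yau \cite{LY} give positive constants with
\begin{align}
C_1(n)\leq\varliminf_{t\to\infty}V(\sqrt t)H(x,y,t)\leq\varlimsup_{t\to\infty}V(\sqrt t)H(x,y,t)\leq C_2(n).\label{LY}
\end{align}
So the limit points of $V(\sqrt t)H(x,y,t)$ form a compact interval $\LL(M)\subset(0,\infty)$. It does not depend on $x$ or $y$. For $\alpha\geq1$ put
\[
c_\alpha=\frac{1}{2^\alpha\,\Gamma(1+\frac\alpha2)} .
\]
This is strictly decreasing in $\alpha$. We have $c_1=\pi^{-1/2}=0.564\ldots$ and $c_n=\omega(n)(4\pi)^{-n/2}$, where $\omega(n)$ is the volume of the unit ball of $\R^n$.

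\begin{theorem}[P. Li \cite{Li}]\label{thm Li}
If $\lim_{r\to\infty}r^{-n}V(r)>0$, then $\LL(M)=\{c_n\}$.
\end{theorem}

Li asked whether the limit exists without maximal volume growth. Extending work of Y. Ding \cite{Ding}, G. Xu \cite{Xu} identified the points of $\LL(M)$ with values of heat kernels on tangent cones at infinity. He then answered Li's question by constructing a metric on $\R^8$ for which $\LL(M)$ is not a point. The convergence of heat kernels was later extended to $\RCD$ spaces by L. Ambrosio, S. Honda and D. Tewodrose \cite{AHT}. As for the constants in (\ref{LY}), X. Xu \cite{XX} proved explicit Gaussian bounds which give $C_1(n)=c_n/e$. He also obtained the lower half of Theorem \ref{thm Li} under a weaker volume condition. These results leave the following question.

\begin{question}\label{ques}
What are the best constants in (\ref{LY}), and which intervals occur as $\LL(M)$?
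\end{question}

Our first result gives the best lower constant, with no additional assumption and for all times. It also replaces the hypothesis of Theorem \ref{thm Li} by a necessary and sufficient one.

\begin{theorem}\label{thm lower}
Let $(M^n,g)$ be complete and noncompact with $Rc\geq0$, $n\geq2$.
\begin{enumerate}
\item For all $y\in M$ and $t>0$,
\[
V_y(\sqrt t)\,H(y,y,t)\geq c_n .
\]
Equality holds for some $(y,t)$ if and only if $M$ is isometric to $\R^n$. In particular the best value of $C_1(n)$ is $c_n$.
\item $\LL(M)=\{c_n\}$ if and only if $\lim_{r\to\infty}V(2r)/V(r)=2^n$.
\end{enumerate}
\end{theorem}

We call $M$ \textbf{conic at infinity} if every tangent cone at infinity is a metric cone whose vertex is the base point. Nothing is assumed about the renormalized measures, or about uniqueness of the cone. This class contains all open manifolds with nonnegative sectional curvature, hence all surfaces with $Rc\geq0$. It also contains those with maximal volume growth \cite{CC}. In this class we answer Question \ref{ques} completely.

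\begin{theorem}\label{thm range}
Let $n\geq2$.
\begin{enumerate}
\item If $M^n$ has $Rc\geq0$ and is conic at infinity, then
\[
\omega(n)(4\pi)^{-\frac n2}\leq\varliminf_{t\to\infty}V(\sqrt t)H(x,y,t)\leq\varlimsup_{t\to\infty}V(\sqrt t)H(x,y,t)\leq\pi^{-\frac12}.
\]
Moreover, $\LL(M)=\{\pi^{-1/2}\}$ if and only if $\lim_{r\to\infty}V(2r)/V(r)=2$.
\item Conversely, whenever $c_n\leq a\leq b\leq\pi^{-1/2}$, there is a complete metric of positive sectional curvature on $\R^n$ with $\LL=[a,b]$.
\end{enumerate}
\end{theorem}

Thus Li's question has a negative answer in every dimension $n\geq 2$, even for positive sectional curvature, and every possible amount of oscillation in this class is realized.

At the two ends of the range, the volume function decides whether the limit takes that value. In between, it need not even decide whether the limit exists.

\begin{theorem}\label{thm volume}
For each $n\geq3$ there is a smooth complete convex hypersurface $M^n\subset\R^{n+1}$ such that $r^{-1-\frac n2}V(r)$ has a finite positive limit as $r\to\infty$, but $V(\sqrt t)H(x,y,t)$ has no limit as $t\to\infty$.
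\end{theorem}

\begin{remark}
Theorem \ref{thm volume} shows that the existence criteria in \cite[Theorems 1.6, 8.3 and Corollary 8.4]{Xu} (arXiv numbering) need a further hypothesis. Their proof treats the heat kernel on a tangent cone as a radial function. This is correct when the renormalized measure is a product in polar coordinates, but it does not follow from the cone structure of the metric. The convergence theorem and the example of \cite{Xu} are not affected.
\end{remark}

It is natural to expect that Theorem \ref{thm range}(1) holds under $Rc\geq0$ alone. This is true for $n=2$, as noted above, and false in all other dimensions.

\begin{theorem}\label{thm nonconic}
For each $n\geq3$ there is a complete noncompact $M^n$ with $Rc\geq0$ and
\[
\LL(M)\supset[c_n,C_*],\qquad C_*=\frac{9\,(1+e^{-16/25})}{10\sqrt\pi}=0.7755\ldots>\pi^{-\frac12}.
\]
\end{theorem}

\begin{remark}\label{rem open}
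We do not determine the best $C_2(n)$ for $n\geq3$ under $Rc\geq0$ alone. It lies in $[C_*,e]$. Indeed, F.-Y. Wang's inequality $(P_sf)^2(y)\leq e^{d^2(y,z)/2s}P_s(f^2)(z)$ \cite{Wang}, with $s=t/2$ and $f=H(y,\cdot,s)$, integrates in $z$ to $H(y,y,t)\int e^{-d^2(y,z)/t}dz\leq1$.
\end{remark}

The lower bound comes from the comparison argument of J. Cheeger and S-T. Yau \cite{CY}, the Cauchy-Schwarz inequality, and the area form of Bishop-Gromov comparison. The main difficulty is the upper bound, because the heat kernel of a collapsed cone with its renormalized measure cannot be computed in general. On one-dimensional cones we get the exact constant from an estimate for generalized eigenfunctions. On all other cones we prove a logarithmic Sobolev inequality which yields a strictly smaller constant.

The paper is organized as follows. Section \ref{S2} collects the facts we use about limit spaces. Theorem \ref{thm lower} is proved in Section \ref{S3}, and Theorem \ref{thm range}(1) in Sections \ref{S4} and \ref{S5}. Sections \ref{S6}, \ref{S7} and \ref{S8} contain the examples for Theorems \ref{thm range}(2), \ref{thm volume} and \ref{thm nonconic} respectively.

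\section{Preliminaries on limit spaces}\label{S2}

Let $(X,d,m,o)$ be a pointed $\RCD(0,N)$ space with $N<\infty$, heat kernel $p$ and heat semigroup $P_t$. The reader may think of limits of manifolds with $Rc\geq0$. A half line with measure $w\,dr$, where $w^{1/(N-1)}$ is concave, is also such a space. Define
\[
Q_X(t)=m\big(B(o,\sqrt t)\big)\,p(o,o,t).
\]
This does not change when $m$ is multiplied by a constant. We use the following known results.

\smallskip
\noindent\textbf{(P1)} The pointed $\RCD(0,N)$ spaces with $m(B(o,1))=1$ form a compact class in the measured Gromov-Hausdorff topology \cite{GMS}. Along a convergent sequence, the measures of balls converge and the heat kernels converge pointwise \cite[Theorem 3.3]{AHT}. Hence $Q_X(t)$ is continuous in $X$, and, as in \cite{Xu},
\begin{align}
\LL(M)=\{Q_X(1):\ X\text{ is a tangent cone at infinity of }M\}.\label{L}
\end{align}
Tangent cones always carry their renormalized measures. A rescaling of a tangent cone is again one, so $Q_X(t)\in\LL(M)$ for all $t>0$.

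\smallskip
\noindent\textbf{(P2)} The entropy $\Ent(\rho m)=\int\rho\log\rho\,dm$ is convex along some $W_2$-geodesic between any two probability measures with finite entropy and finite second moment. The Bishop-Gromov inequality holds. If $A$ is compact and $z\in X$, then the points $\gamma_\sigma$, for minimizing geodesics $\gamma:[0,1]\to X$ from $A$ to $z$, form a set of measure at least $(1-\sigma)^Nm(A)$. See \cite{Sturm}. For Lipschitz $f$, the local Lipschitz constant $\lip f$ equals $|\nabla f|$ almost everywhere \cite{Cheeger}. The heat kernel and its gradient have Gaussian upper bounds \cite{JLZ}.

\smallskip
\noindent\textbf{(P3)} For $m$-a.e. $x$ there is an integer $k\geq1$ such that the blow-ups at $x$ converge to $\R^k$ with Lebesgue measure \cite{MN}. In particular $m(B(x,\lambda\epsilon))/m(B(x,\epsilon))\to\lambda^k$ as $\epsilon\to0$. If $X$ is noncompact and $k=1$ at some point, then $X$ is a line or a half line, and $m=w\,dr$ with $w^{1/N}$ concave \cite[Theorem 1.1]{KL}.

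\smallskip
On the half line with $w=r^{\alpha-1}$ and $o=0$, the function $p(0,r,t)$ is the multiple of $e^{-r^2/4t}$ with total mass one. A direct computation then gives
\begin{align}
Q_X(t)\equiv c_\alpha.\label{model}
\end{align}

\section{The sharp lower bound of the heat kernel}\label{S3}

In this section we prove Theorem \ref{thm lower}. Fix $y\in M$, and write $d=d(y,\cdot)$ and $Q(t)=V(\sqrt t)H(y,y,t)$.

\begin{lemma}\label{lem CS}
$\displaystyle H(y,y,1)\int_Me^{-d^2}\geq2^{-n}$.
\end{lemma}

\pf
Since $\Delta d^2\leq2n$ in the sense of distributions, the bounded function
\[
\Phi_s=(1+2s)^{-\frac n2}\exp\Big(-\frac{d^2}{2+4s}\Big),\qquad s\geq0,
\]
is a subsolution of the heat equation. Hence $P_{1/2}\Phi_0(y)\geq\Phi_{1/2}(y)=2^{-n/2}$. By the Cauchy-Schwarz inequality,
\[
2^{-n}\leq\int_MH(y,z,\tfrac12)^2dz\cdot\int_M\Phi_0^2=H(y,y,1)\int_Me^{-d^2}.
\]
\qed

\medskip
\noindent{\it\textbf{Proof of Theorem \ref{thm lower}(1)}:}
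By scaling we may take $t=1$. Write $V(R)=\int_0^R\Theta(r)r^{n-1}dr$, where $\Theta$ is nonincreasing by Bishop-Gromov comparison. Consider
\[
\kappa(r)=\Gamma(1+\tfrac n2)\,\mathbf 1_{[0,1]}(r)-e^{-r^2}.
\]
We have $\int_0^\infty\kappa\,r^{n-1}dr=0$. Since $\Gamma(1+\frac n2)\geq1$ for $n\geq2$, the function $\kappa$ is positive on $(0,1)$ and negative on $(1,\infty)$. So $\kappa(r)\big(\Theta(r)-\Theta(1)\big)\geq 0$, and
\begin{align}
\Gamma(1+\tfrac n2)V(1)-\int_Me^{-d^2}=\int_0^\infty|\kappa(r)|\,|\Theta(r)-\Theta(1)|\,r^{n-1}dr\geq0.\label{defect}
\end{align}
With Lemma \ref{lem CS}, this gives $Q(1)\geq c_n$. If equality holds then $\Theta$ is constant. In that case $V(r)=\omega(n)r^n$ for all $r$, and $M$ is $\R^n$.
\qed

\begin{prop}\label{prop seq}
Let $r_i\to\infty$. Then $Q(r_i^2)\to c_n$ if and only if $V(\lambda r_i)/V(r_i)\to\lambda^n$ for every $\lambda>0$.
\end{prop}

\pf
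Put $V_i(\lambda)=V(\lambda r_i)/V(r_i)=\int_0^\lambda\Theta_i(r)r^{n-1}dr$. Note that $\Theta_i(1)\leq n$.

Suppose $Q(r_i^2)\to c_n$. By Lemma \ref{lem CS} and (\ref{defect}), $\int|\kappa|\,|\Theta_i-\Theta_i(1)|r^{n-1}dr\to0$. So for $0<\epsilon<\lambda$,
\begin{align}
V_i(\lambda)-V_i(\epsilon)-\tfrac1n\Theta_i(1)(\lambda^n-\epsilon^n)\to0.\label{annulus}
\end{align}
Volume comparison at a point at distance $2\epsilon r_i$ from $y$ gives $V_i(\epsilon)\leq3^n\big(V_i(3\epsilon)-V_i(\epsilon)\big)$. With (\ref{annulus}), this yields $\varlimsup V_i(\epsilon)\leq(9\epsilon)^n$. Letting $\epsilon\to0$ in (\ref{annulus}), we get $V_i(\lambda)-\frac1n\Theta_i(1)\lambda^n\to0$. The case $\lambda=1$ shows that $\Theta_i(1)\to n$. Hence $V_i(\lambda)\to\lambda^n$.

For the converse we follow \cite{Li}. For $\Lambda>0$, the Harnack inequality of \cite{LY} says that
\[
H(y,y,t)\,e^{-d^2(y,z)/4\Lambda t}\leq(1+\Lambda)^{\frac n2}H\big(y,z,(1+\Lambda)t\big).
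\]
Take $t=r_i^2$ and integrate in $z$. By the assumption and dominated convergence,
\[
V(r_i)^{-1}\int_Me^{-d^2/4\Lambda r_i^2}\to(4\Lambda)^{\frac n2}\Gamma(1+\tfrac n2).
\]
Thus $\varlimsup Q(r_i^2)\leq(1+\Lambda^{-1})^{n/2}c_n$. Let $\Lambda\to\infty$ and use Theorem \ref{thm lower}(1).
\qed

\medskip
\noindent{\it\textbf{Proof of Theorem \ref{thm lower}(2)}:}
Since $V(r)/r^n$ is monotone, $V(2r)/V(r)\to2^n$ if and only if $V(\lambda r)/V(r)\to\lambda^n$ for all $\lambda>0$. Now apply Proposition \ref{prop seq}.
\qed

\section{Analysis on weighted half lines}\label{S4}

In this section we find the sharp upper bound on one-dimensional cones.

\begin{prop}\label{prop ray}
Let $X=([0,\infty),w\,dr)$ and $o=0$, where $w^{1/N}$ is concave and positive on $(0,\infty)$ for some $N \geq 1$. Then $Q_X(1)\leq\pi^{-1/2}$. The inequality is strict unless $w$ is constant on $(0,1)$.
\end{prop}

\pf
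The weight is nondecreasing and log-concave, so $\beta=w'/w$ is nonnegative and nonincreasing. Put
\[
\ell(r)=\frac{1}{w(r)}\int_0^rw,\qquad\ell_1=\ell(1),\qquad D(k)=2\int_0^1\beta\,(k^2r\ell-1)_+\,dr.
\]
We will prove
\begin{align}
Q_X(1)\leq\frac{2\ell_1}{\pi}\int_0^\infty e^{-k^2\ell_1^2-D(k)}dk.\label{ray}
\end{align}
This suffices. The right side equals $\pi^{-1/2}$ when $D\equiv0$, and $D(k)>0$ for large $k$ unless $\beta=0$ on $(0,1)$.

\smallskip
\textbf{Step (I).} We reduce to the case where $w$ is smooth, positive on $[0,\infty)$ and constant on $[1,\infty)$, with $\beta$ still nonnegative and nonincreasing.

First mollify $w^{1/N}$ by averaging over $[r,r+\epsilon]$ with a smooth kernel. The new weight is smooth and positive, and by (P1) the value of $Q_X(1)$ changes by $o(1)$ as $\epsilon\to0$. Next replace $\beta$ by $\chi\beta$, keeping $w(0)$ fixed. Here $\chi$ is a smooth nonincreasing function equal to $1$ on $[0,1-\epsilon]$ and to $0$ on $[1,\infty)$.

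The Laplacian $\partial_r^2+\beta\partial_r$ generates a diffusion reflected at $0$. By the comparison theorem for one-dimensional diffusions, lowering the drift does not lower the probability of being in $[0,r]$ at time $1$. The weight is unchanged near $0$, so letting $r\to0$ shows that $p(0,0,1)$ does not decrease.

As $\epsilon\to0$, the quantities $\int_0^1w$ and $\ell_1$ converge to those of the original weight, and $\beta$ and $\ell$ converge a.e. on $(0,1)$. By Fatou's lemma for $D(k)$ and dominated convergence in $k$, (\ref{ray}) passes to the limit.

\smallskip
\textbf{Step (II).} We express $p(0,0,1)$ by generalized eigenfunctions. For $k>0$ let
\[
\phi''+\beta\phi'+k^2\phi=0,\quad\phi(0)=1,\quad\phi'(0)=0,\qquad E_k=\phi^2+k^{-2}(\phi')^2.
\]
Let $\psi$ be the solution of the same equation which equals $e^{ikr}$ for $r\geq1$. The resolvent kernel at $(0,0)$ has boundary value $G=-\psi(0)/(w(0)\psi'(0))$ at the point $k^2$ of the spectrum. The Wronskians $w\operatorname{Im}(\psi'\bar\psi)$ and $w(\phi\psi'-\phi'\psi)$ are constant in $r$. Evaluating them at $0$ and at $1$ gives
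\[
\operatorname{Im}G=\frac{k\,w(1)}{|w(0)\psi'(0)|^2},\qquad|w(0)\psi'(0)|^2=k^2w(1)^2E_k(1).
\]
Zero is not an eigenvalue, since constants are not in $L^2$. Stone's formula therefore gives
\begin{align}
Q_X(1)=p(0,0,1)\int_0^1w=\frac{2\ell_1}{\pi}\int_0^\infty\frac{e^{-k^2}}{E_k(1)}\,dk.\label{stone}
\end{align}

\smallskip
\textbf{Step (III).} We bound $E_k(1)$ from below. Since $\beta$ is nonincreasing, $\beta(r)\int_0^rw\leq\int_0^rw'\leq w(r)$. Hence
\begin{align}
0\leq\beta\ell\leq1,\qquad\ell'=1-\beta\ell\in[0,1],\qquad\ell(r)\leq r.\label{ell}
\end{align}
Let $S=(\phi')^2/(k^2E_k)\in[0,1]$ and $c=\sqrt{1-S}$. The differential equation gives
\[
(\log E_k)'=-2\beta S,\qquad\text{and}\qquad(\log S)'\leq\frac{2kc}{\sqrt S}-2\beta c^2\quad\text{where }S>0.
\]
We claim that
\begin{align}
S\leq k^2r\ell.\label{barrier}
\end{align}
The ratio $U=S/(k^2r\ell)$ tends to $1$ as $r\to0$. At any point where $U>1$,
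\[
(\log U)'\leq\frac{2c}{\sqrt{r\ell}}-\frac1r-\frac{1-\beta\ell+2\beta\ell c^2}{\ell}\leq\frac{2c}{\sqrt{r\ell}}-\frac1r-\frac{c^2}{\ell}\leq0.
\]
The middle inequality uses $0\leq\beta\ell\leq1$ and $c\leq1$. This proves (\ref{barrier}).

By (\ref{barrier}) and (\ref{ell}),
\begin{align*}
-\log E_k(1)&\leq2\int_0^1\beta\min\{1,k^2r\ell\}\,dr=2k^2\int_0^1r(1-\ell')\,dr-D(k)\\
&\leq k^2\Big(1-2\int_0^1\ell\ell'\,dr\Big)-D(k)=k^2(1-\ell_1^2)-D(k).
\end{align*}
Substituting this into (\ref{stone}) gives (\ref{ray}).
\qed

\section{Analysis on metric cones of dimension at least two}\label{S5}

In this section $(X,d,m,o)$ is an $\RCD(0,n)$ space whose metric is a cone with vertex $o$. We assume that $X$ is not a point, a line or a half line. Write $r=d(o,\cdot)$, and let $x\mapsto\lambda x$ denote the dilations.

A minimizing geodesic in a cone lies, together with the rays through its endpoints, in an isometrically embedded convex planar sector with apex $o$ (see \cite[Section 3.6]{BBI}). The sector may degenerate to a line or a half line. In this sector,
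\begin{align}
\gamma_\sigma=(1-\sigma)\gamma_0+\sigma\gamma_1.\label{planar}
\end{align}

\begin{lemma}\label{lem dilation}
$m(\lambda A)\geq\lambda^2m(A)$ for all Borel sets $A$ and all $\lambda\geq1$.
\end{lemma}

\pf
Fix $x\neq o$ and $1<\lambda<\Lambda$, and put $\sigma=\frac{\lambda-1}{\Lambda-1}$. If $\gamma$ is a minimizing geodesic from $z$ to $\Lambda x$, then $d(\gamma_\sigma,\lambda x)=(1-\sigma)d(z,x)$ by (\ref{planar}). So (P2) gives $m(B(\lambda x,\epsilon))\geq(1-\sigma)^nm(B(x,\epsilon))$. Letting $\Lambda\to\infty$, we obtain $m(B(\lambda x,\epsilon))\geq m(B(x,\epsilon))$ for all $\epsilon>0$. Consequently
\[
\frac{m(\lambda B(x,\epsilon))}{m(B(x,\epsilon))}=\frac{m(B(\lambda x,\lambda\epsilon))}{m(B(x,\epsilon))}\geq\frac{m(B(x,\lambda\epsilon))}{m(B(x,\epsilon))}.
\]
By (P3), for a.e. $x$ the right side tends to $\lambda^k\geq\lambda^2$ as $\epsilon\to0$. Since $m$ is doubling, the lemma follows by differentiating the measure $A\mapsto m(\lambda A)$ with respect to $m$.
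\qed

\medskip
For homogeneous log-concave weights on Euclidean cones, sharp logarithmic Sobolev inequalities are due to Z. Balogh, S. Don and A. Krist\'aly \cite{BDK}. Our measure need not be homogeneous. We adapt the argument of S. Bobkov and M. Ledoux \cite{BL}.

\begin{lemma}\label{lem LSI}
Let $Z(\tau)=\int_Xe^{-r^2/4\tau}dm$. For every $\tau>0$ and every compactly supported Lipschitz function $f$ with $\int f^2dm=1$,
\begin{align}
\int_Xf^2\log f^2\,dm\leq4\tau\int_X|\nabla f|^2dm-2-\log Z(\tau).\label{LSI}
\end{align}
\end{lemma}

\pf
Let $F$ be a Lipschitz function such that $F+r$ is constant outside a compact set and $\int e^Fdm=1$. For $0<\sigma<1$ put
\[
F_\sigma(x)=\sup_z\Big\{F(z)-\frac{d^2(x,z)}{4\tau\sigma}\Big\}.
\]
Then $0\leq F_\sigma-F\leq\tau\sigma\Lip(F)^2$, and $\varlimsup_{\sigma\to0}\sigma^{-1}(F_\sigma-F)\leq\tau(\lip F)^2$ pointwise. Hence
\begin{align}
\varlimsup_{\sigma\to0}\frac1\sigma\log\int e^{F_\sigma}dm\leq\tau\int|\nabla F|^2e^Fdm.\label{HL}
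\end{align}

Let $\mu_0$ be the image of $e^Fm$ under $x\mapsto(1-\sigma)^{-1}x$, and let $\mu_1=Z(\tau)^{-1}e^{-r^2/4\tau}m$. By Lemma \ref{lem dilation} and by direct computation respectively,
\[
\Ent\mu_0\leq\int Fe^Fdm+2\log(1-\sigma),\qquad\Ent\mu_1=-\log Z(\tau)-\frac1{4\tau}\int r^2d\mu_1.
\]
Join $\mu_0$ to $\mu_1$ by the geodesic in (P2), and represent it by a probability measure on minimizing geodesics $\gamma$ of $X$. By (\ref{planar}), $d(\gamma_\sigma,(1-\sigma)\gamma_0)=\sigma r(\gamma_1)$. So
\[
F_\sigma(\gamma_\sigma)\geq F\big((1-\sigma)\gamma_0\big)-\frac{\sigma}{4\tau}r(\gamma_1)^2.
\]
Jensen's inequality and the convexity of the entropy now give
\begin{align*}
\log\int e^{F_\sigma}dm&\geq\int F_\sigma\,d\mu_\sigma-\Ent\mu_\sigma\\
&\geq\sigma\Big(\int Fe^Fdm+\log Z(\tau)\Big)-2(1-\sigma)\log(1-\sigma).
\end{align*}
Comparing with (\ref{HL}), we get
\[
\int Fe^Fdm+\log Z(\tau)+2\leq\tau\int|\nabla F|^2e^Fdm.
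\]
Finally, take $e^F$ proportional to $\rho=f^2+\epsilon e^{-r}$. Note that $|\nabla\rho|^2/\rho\leq4|\nabla f|^2+\epsilon e^{-r}$, and let $\epsilon\to0$.
\qed

\begin{prop}\label{prop cone}
$Q_X(1)\leq\pi^{-1}e^{\frac{\pi^2}{4}-2}=0.507\ldots<\pi^{-1/2}$.
\end{prop}

\pf
Normalize $m(B(o,1))=1$, and let $W(s)=m(B(o,\sqrt s))$. By Bishop-Gromov comparison, $W$ is locally Lipschitz on $(0,\infty)$. Lemma \ref{lem dilation}, applied to annuli, shows that $W'$ is nondecreasing. So $W$ is convex with $W(0)=0$, and it has a supporting line at $s=1$ with slope $\theta\geq1$. Thus $W(s)\geq\theta(s-s_0)_+$ with $s_0=1-\theta^{-1}$, and
\begin{align}
Z(\tau)=\int_0^\infty W(s)e^{-s/4\tau}\frac{ds}{4\tau}\geq4\theta\tau e^{-s_0/4\tau}.\label{Z}
\end{align}

We now apply the usual passage from logarithmic Sobolev inequalities to heat kernel bounds \cite{Davies,BCL}. For $0\leq t<\frac12$ put
\[
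u=\frac{1-\sin\pi t}{2},\qquad q=\frac1u,\qquad\tau=\frac{u(1-u)}{|u'|}=\frac{\cos\pi t}{2\pi}.
\]
Let $h\geq0$ be a nonzero compactly supported Lipschitz function, and let $f$ be $(P_th)^{q/2}$ normalized in $L^2$. By the Gaussian bounds in (P2) and a cut-off, (\ref{LSI}) applies to $f$. Therefore
\[
\frac{d}{dt}\log\|P_th\|_q=|u'|\int f^2\log f^2-4u(1-u)\int|\nabla f|^2\leq-|u'|\big(2+\log Z(\tau)\big).
\]
Integrating over $[0,\frac12)$, where $q$ runs from $2$ to $\infty$, we obtain
\[
\log p(o,o,1)\leq2\log\|P_{1/2}\|_{L^2\to L^\infty}\leq-2-2\int_0^{1/2}|u'|\log Z(\tau)\,dt.
\]
Elementary integration gives
\[
2\int_0^{1/2}|u'|\,dt=1,\qquad2\int_0^{1/2}\frac{|u'|}{4\tau}\,dt=\frac{\pi^2}4,\qquad2\int_0^{1/2}|u'|\log(4\tau)\,dt=\log\frac4\pi-1.
\]
So by (\ref{Z}),
\[
\log Q_X(1)\leq-1-\log\frac4\pi-\log\theta+\frac{\pi^2}{4}\Big(1-\frac1\theta\Big).
\]
The right side is largest at $\theta=\pi^2/4$, where it equals $\frac{\pi^2}4-2-\log\pi$.
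\qed

\medskip
\noindent{\it\textbf{Proof of Theorem \ref{thm range}(1)}:}
The lower bound follows from Theorem \ref{thm lower}. Let $X$ be a tangent cone at infinity. If $X$ is a line, its weight is constant by (P3), and $Q_X\equiv\pi^{-1/2}$. If $X$ is a half line, its vertex is the endpoint, and Proposition \ref{prop ray} applies. In all other cases Proposition \ref{prop cone} applies. The upper bound now follows from (\ref{L}).

Suppose $\LL(M)=\{\pi^{-1/2}\}$. Then every tangent cone has $Q_X(t)=\pi^{-1/2}$ for all $t$. By the strict inequalities above, it is a line or a half line with constant weight. Hence $V(2r)/V(r)\to2$.

Conversely, suppose $V(2r)/V(r)\to2$. Then every tangent cone satisfies $m(B(o,2r))=2m(B(o,r))$ for all $r$. By Lemma \ref{lem dilation} it is a line or a half line. Its weight is nondecreasing, so this identity forces the weight to be constant. Thus $Q_X(1)=\pi^{-1/2}$.
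\qed

\section{Examples with prescribed limit behavior}\label{S6}

The examples of this section are rotationally symmetric. Nonnegatively curved manifolds whose order of volume growth oscillates between $1$ and $n$ were constructed earlier by Z. Ye \cite{Ye}.

\medskip
\noindent{\it\textbf{Proof of Theorem \ref{thm range}(2)}:}
The map
\[
q\longmapsto c_{1+\frac{n-1}{1+e^q}}
\]
is a homeomorphism from $[-\infty,\infty]$ onto $[c_n,c_1]$. Let $J$ be the preimage of $[a,b]$. Choose a smooth function $q:\R\to\R$ with the following properties:
\begin{itemize}
\item $q(s)=2s$ for $s\leq0$, and $q'>-1$ everywhere;
\item $q'(s)\to0$ as $s\to\infty$, and the set of limit points of $q(s)$ is $J$.
\end{itemize}
For instance, let $q$ move more and more slowly between values which approach the two ends of $J$. Put
\[
\eta=\frac1{1+e^q},\qquad f(r)=\frac1{\sqrt2}\exp\int_0^{\log r}\eta(s)\,ds,\qquad g=dr^2+f(r)^2g^{\mathbb S^{n-1}}.
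\]
For $r\leq1$ we have $f=r/\sqrt{1+r^2}$. So $g$ is a smooth complete metric on $\R^n$, with positive curvature at the origin. For $r>0$ we have $f'>0$ and
\[
\frac{r^2f''}{f}=\eta'+\eta^2-\eta=-\eta(1-\eta)(1+q')<0.
\]
Hence $0<f'<1$. The curvatures $-f''/f$ and $(1-(f')^2)/f^2$ are positive, so $g$ has positive sectional curvature.

The heat kernel based at the origin is radial. Thus $V(\sqrt t)H(0,0,t)=Q_X(t)$, where $X=([0,\infty),f^{n-1}dr)$. Let $R_i\to\infty$ with $\eta(\log R_i)\to\eta_*$. Since $\eta'\to0$, we have $f(R_ir)/f(R_i)\to r^{\eta_*}$, locally uniformly on $(0,\infty)$ and boundedly near $0$. By (P1) and (\ref{model}), $Q_X(R_i^2)\to c_{1+(n-1)\eta_*}$. Therefore $\LL=[a,b]$.
\qed

\section{Example with polynomial volume growth and no limit}\label{S7}

We first describe the collapse of convex hypersurfaces. The lemma is used again in Section \ref{S8}.

\begin{lemma}\label{lem collapse}
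Let $1\leq k\leq n-1$, and use coordinates $(x,z)\in\R^k\times\R^{n+1-k}$. Let $K_i$ and $K$ be closed convex sets with nonempty interior, contained in $\{|z|\leq C(1+|x|)\}$. Assume that $K_i\to K$ locally in the Hausdorff sense. Let $\epsilon_i\to0$, and put
\[
N_i=\{(x,\epsilon_iz):(x,z)\in\partial K_i\}.
\]
Give $N_i$ its intrinsic metric, the measure $\epsilon_i^{k-n}\vol$, and a base point whose $x$-coordinate tends to $0$. Then $N_i$ converges in the measured Gromov-Hausdorff sense to the projection of $K$ to $\R^k$, with base point $0$ and measure $w\,dx$. Here $w(x)$ is the surface area of the slice of $K$ over $x$.
\end{lemma}

\pf
The map $x:N_i\to\R^k$ is $1$-Lipschitz, and its image is the projection of $K_i$. Take two points of $N_i$ over $\{|x|\leq R\}$. Move each of them within its slice, along an outer normal, to the cylinder $|z|=C(1+R)\epsilon_i$. Then connect them within this cylinder. The resulting path avoids the interior of the convex set bounded by $N_i$, and its length exceeds the distance between the two $x$-coordinates by $O(\epsilon_i)$. Nearest point projection takes it to a path in $N_i$ which is no longer. This proves the convergence of the metrics.

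Let $(\nu_x,\nu_z)$ be the unit normal of $\partial K_i$, and let $\zeta\in C_c(\R^k)$. The area and coarea formulas give
\[
\epsilon_i^{k-n}\int_{N_i}\zeta=\int_{\partial K_i}\zeta\sqrt{|\nu_z|^2+\epsilon_i^2|\nu_x|^2}=\int_{\R^k}\zeta w_i\,dx+O(\epsilon_i),
\]
where $w_i$ is the surface area of the slices of $K_i$. Surface area is continuous and monotone on convex bodies. So $w_i\to w$ almost everywhere and locally boundedly.
\qed

\medskip
\noindent{\it\textbf{Proof of Theorem \ref{thm volume}}:}
\textbf{Step (I).} We construct $M$. On $\R^2$, with $r=|x|$, put
\[
\Psi=2x_1-\sqrt{1+r^2},\qquad f_0=\sqrt{2x_1-r},\qquad\Sigma=\{2x_1\geq r\}.
\]
The function $\Psi$ is concave and has no critical points. In the interior of the sector $\Sigma$, the Hessian of $f_0$ is negative definite. Indeed, the Hessian of $2x_1-r$ is nonpositive with radial kernel, and the radial derivative of $2x_1-r$ is positive.

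Choose a nonzero smooth function $\eta$ which is odd in $x_2$ and has compact support in $\{1<r<2\}\cap\operatorname{int}\Sigma$. Let $R_j=2^{j^2}R_0$, and on $\{\Psi\geq0\}$ define
\[
f(x)=\sqrt{\Psi(x)}\,\Big(1+\sum_{j\geq1}\eta(x/R_j)\Big)^{\frac1{n-2}}.
\]
As $R\to\infty$, the functions $R^{-1/2}\sqrt{\Psi(Rx)}$ converge smoothly to $f_0$ near the support of $\eta$. So $f$ is concave if $\eta$ is small in $C^2$ and $R_0$ is large. Then
\[
M=\{(x,z)\in\R^2\times\R^{n-1}:\ \Psi(x)\geq0,\ |z|=f(x)\}
\]
is a smooth complete convex hypersurface. It is given by $|z|^2=\Psi(x)$ near $\{z=0\}$.

\smallskip
\textbf{Step (II).} We find the tangent cones. Apply Lemma \ref{lem collapse} to $R^{-1}M$, with $\epsilon=R^{-1/2}$ and the bodies $\{|z|\leq R^{-1/2}f(Rx)\}$. Put $w_0=f_0^{n-2}$. Up to a fixed constant factor in the measure, every subsequential limit is $\Sigma$ with one of the weights
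\[
w_0\qquad\text{or}\qquad w_0(x)\big(1+\eta(x/\lambda)\big),\quad\lambda>0.
\]
The weight $w_0$ occurs along $R=\sqrt{R_jR_{j+1}}$, and the weight $w=w_0(1+\eta)$ occurs along $R=R_j$.

Since $\eta$ is odd and $w_0$ is even in $x_2$, all these weights give $B(o,r)$ the same measure. This measure is a multiple of $r^\alpha$, where $\alpha=1+\frac n2$. Hence $V(R)/R^\alpha$ has a finite positive limit.

\smallskip
\textbf{Step (III).} We compare the heat kernels. On $(\Sigma,w_0dx)$, the heat kernel based at $o$ is the radial function $u_0=Ct^{-\alpha/2}e^{-r^2/4t}$ of mass one. So $c_\alpha\in\LL(M)$ by (\ref{model}).

Now consider $X=(\Sigma,w\,dx)$. Let $\Delta_w$ be its Laplacian, $\langle\cdot,\cdot\rangle$ its $L^2$ product, and $u(\cdot,t)=p(o,\cdot,t)$. We have
\[
(\partial_t-\Delta_w)u_0=-\xi,\qquad\xi=\partial_r\log(1+\eta)\cdot\partial_ru_0.
\]
The function $\xi$ is bounded and is supported in the support of $\eta$. Duhamel's formula gives
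\[
u(\cdot,t)=u_0(\cdot,t)+\int_0^tP_{t-s}\xi(\cdot,s)\,ds.
\]
Write $\hat v=\int_0^\infty e^{-t}v(\cdot,t)\,dt$. Evaluating Duhamel's formula at $o$, and then using it once more for $\hat u$, we get
\[
\int_0^\infty e^{-t}(u-u_0)(o,t)\,dt=\langle\hat u,\hat\xi\rangle=\langle\hat u_0,\hat\xi\rangle+\big\langle(1-\Delta_w)^{-1}\hat\xi,\hat\xi\big\rangle.
\]
The first term on the right equals $\int\hat u_0\,\partial_r\hat u_0\,\partial_r\eta\,w_0\,dx$, which vanishes because $\eta$ is odd. The second term is positive, because $\hat\xi\not\equiv0$. So $u(o,t)>u_0(o,t)$ for some $t$. The balls centered at $o$ have the same measure for $w$ and $w_0$, hence $Q_X(t)>c_\alpha$. Thus $\LL(M)$ contains more than one point.
\qed

\section{Example with $\varlimsup_{t\to\infty}V(\sqrt t)H(x,y,t)>\pi^{-1/2}$}\label{S8}

Let $n\geq3$ and $a=\frac45$. Let $X_*$ be the half line $[-a,\infty)$ with Lebesgue measure and base point $0$. By reflection,
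\begin{align}
Q_{X_*}(1)=(1+a)\cdot\frac{1+e^{-a^2}}{\sqrt{4\pi}}=C_*.\label{Cstar}
\end{align}
We will realize $X_*$ as a tangent cone at infinity. The first tangent cones at infinity whose base point is not a pole were found by X. Menguy \cite{Menguy}. Our construction alternates between convex hypersurfaces and slowly deformed cones.

\subsection{Step (I)}
We deform cones. The following lemma is a variant of the construction of T. Colding and A. Naber \cite{CN}.

\begin{lemma}\label{lem deform}
Let $h_\sigma$, $0\leq\sigma\leq1$, be a smooth path of metrics on $\mathbb S^{n-1}$ with $Rc>n-2$. Assume that $\vol(h_\sigma)\geq\vol(h_1)$ for all $\sigma$, and that $\vol(h_0)>\vol(h_1)$. Then $(0,\infty)\times\mathbb S^{n-1}$ has a metric with $Rc\geq0$ which equals $dr^2+r^2h_0$ for $r\leq1$, and whose end is isometric to the end of $dr^2+r^2h_1$.
\end{lemma}

\pf
Shrink each $h_\sigma$ by a constant factor so that its volume becomes $\vol(h_1)$. Then pull back by diffeomorphisms, using Moser's theorem, so that the volume form is independent of $\sigma$. We get metrics $k_\sigma$ such that $h_0=\mu^2k_0$ with $\mu>1$, and $k_1$ is isometric to $h_1$. Fix $0<\gamma<\mu-1$ with $Rc(k_\sigma)\geq(n-2)(1+2\gamma)^2k_\sigma$ for all $\sigma$.

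Let $\chi$ be a smooth nondecreasing function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
\[
g=dr^2+\varphi(r)^2k_{\sigma(r)},\qquad\sigma(r)=\chi\big(\epsilon\log(r/2)\big),\qquad I=[2,2e^{1/\epsilon}].
\]
Here $\varphi$ is a smooth concave function with
\[
\varphi=\mu r\text{ on }(0,1],\qquad\varphi'(2)=1+\gamma,\qquad\varphi''=-\frac{A\epsilon^2}{r}\text{ on }I,\qquad\varphi'=1\text{ near }\infty.
\]
Such a function exists if $A\epsilon<\gamma$, and it satisfies $r\leq\varphi\leq\mu r$.

Outside $I$ the metric is a warped product, with $\varphi''\leq0$ and $Rc(k_\sigma)\geq(n-2)(\varphi')^2k_\sigma$. So $Rc\geq0$ there.

On $I$, the level sets of $r$ have shape operator $\frac{\varphi'}{\varphi}\mathrm{Id}+B$, where $B=\frac12\sigma'k_\sigma^{-1}\partial_\sigma k_\sigma$ is traceless. For a unit vector $e$ tangent to a level set, the Riccati, Codazzi and Gauss equations give
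\begin{align*}
Rc(\partial_r,\partial_r)&=-(n-1)\frac{\varphi''}{\varphi}-|B|^2\geq\Big(\frac A\mu-C\Big)\frac{\epsilon^2}{r^2},\\
|Rc(\partial_r,e)|&=|(\operatorname{div}B)(e)|\leq\frac{C\epsilon}{r^2},\\
Rc(e,e)&=Rc(k_\sigma)(e,e)-\frac{(n-2)(\varphi')^2+\varphi\varphi''}{\varphi^2}-\Big\langle\Big(B'+(n-1)\frac{\varphi'}{\varphi}B\Big)e,e\Big\rangle\geq\frac{c-C\epsilon}{r^2}.
\end{align*}
The constants $c,C>0$ do not depend on $A$ or $\epsilon$. Choosing $A$ large and then $\epsilon$ small gives $Rc>0$ on $I$.
\qed

\medskip
By an \textbf{elliptic cone} we mean an affine image of the round solid cone in $\R^{n+1}$. Its boundary is a Riemannian cone over a link in $\mathbb S^n$ with definite second fundamental form. By the Gauss equation the link has $Rc>n-2$. For a convex cone $E$, let $v(E)$ be the volume of the link of $\partial E$. By Crofton's formula, $v$ is monotone under inclusion of convex cones with a common vertex.

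Any two elliptic cones $E_0$, $E_1$ are congruent to cones of the form $\{y_0\geq(\sum a_jy_j^2)^{1/2}\}$. We can join them by first decreasing the $a_j$ and then increasing them. Every cone on this path contains $E_0$ or $E_1$. Lemma \ref{lem deform} and scaling therefore give:

\smallskip
\noindent$(*)$ \emph{Suppose a manifold with $Rc\geq0$ has an end isometric to the end of $\partial E_0$, and $v(E_1)<v(E_0)$. Then the metric can be changed, outside any given compact set and keeping $Rc\geq0$, so that this end becomes the end of $\partial E_1$.}

\subsection{Step (II)}
We construct the convex pieces.

\begin{lemma}\label{lem block}
Let $v_0>0$. There are complete convex hypersurfaces $N_\eta\subset\R^{n+1}$ through the origin, defined for small $\eta>0$, with the following properties.
\begin{enumerate}
\item $N_\eta$ is smooth away from the origin.
\item Near the origin, $N_\eta$ is the boundary of an elliptic cone $E$ with vertex $0$ and $v(E)<v_0$.
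\item Outside a compact set, $N_\eta$ is the boundary of an elliptic cone.
\item $(N_\eta,0)\to X_*$ as $\eta\to0$, after renormalizing the measure.
\end{enumerate}
\end{lemma}

\pf
Use coordinates $(s,z)\in\R\times\R^n$, with $z=(z_1,z')$. The convex cone $W=\{z_1\geq\Lambda|z'|\}\subset\R^{n+1}$ has $v(W)=C(n)(1+\Lambda^2)^{-(n-2)/2}$. Since $n\geq3$, we can fix $\Lambda$ with $v(W)<v_0$. Define the convex functions
\[
F_1=\sqrt{\eta^2s^2+\Lambda^2|z'|^2}-z_1,\qquad F_2=|z-2\eta se_1|-1-\eta^2s,\qquad F_3=-a-s.
\]
Let $\zeta$ be an even smooth probability density supported in $[-1,1]$, and put
\[
F=\int_{\R^3}\max_j(F_j+\eta t_j)\,\zeta(t_1)\zeta(t_2)\zeta(t_3)\,dt.
\]
This is a smooth function of $(F_1,F_2,F_3)$, and it is convex in $(s,z)$. It satisfies $\max F_j\leq F\leq\max F_j+\eta$. It is locally independent of any $F_i$ with $F_i<\max F_j-2\eta$, and it equals the remaining $F_j$ when two of them are of this kind. Put
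\[
K_\eta=\{F\leq0\},\qquad N_\eta=\{(s,\eta z):(s,z)\in\partial K_\eta\}.
\]

(1) On $\partial K_\eta$ we have $-\eta\leq\max F_j\leq0$. At a point of $\partial K_\eta$ where $F_2$ is singular, $F_2\leq-1+\eta^2a$, so $F_2$ does not contribute. Where $F_1$ is singular, we have $s=0$, $z'=0$ and $F_1=-z_1$. If $F_1$ contributes there, then $0\leq z_1\leq3\eta$. In that case $F=F_1$ nearby, and the point is the origin. So $F$ is smooth near $\partial K_\eta\setminus\{0\}$. Its gradient does not vanish there, because $F$ is convex and takes negative values.

(2) Near the origin $F=F_1$. The cone $\{F_1\leq0\}$ is elliptic and lies in $W$, and $W$ is invariant under $z\mapsto\eta z$.

(3) On $\{F_2\leq0,\ s\geq0\}$ we have $F_1\leq(\Lambda+1)(1+\eta^2s)-\eta s$. If $\eta<(\Lambda+1)^{-1}$, this tends to $-\infty$ as $s\to\infty$, and so does $F_3$. Thus $K_\eta$ agrees with the elliptic cone $\{F_2\leq0\}$ outside a compact set.

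(4) As $\eta\to0$, the sets $K_\eta$ converge to $[-a,\infty)\times\{z_1\geq\Lambda|z'|,\ |z|\leq1\}$, whose slices are all equal. Apply Lemma \ref{lem collapse} with $k=1$.
\qed

\subsection{Step (III)}
We glue the pieces together.

\medskip
\noindent{\it\textbf{Proof of Theorem \ref{thm nonconic}}:}
We construct smooth complete pointed manifolds $(M_j,y)$ with $Rc\geq0$. Each $M_j$ is isometric, outside a compact set, to the end of the boundary of an elliptic cone $E_j$. Let $M_1$ be a round cone with its tip smoothed convexly. Fix a metric for measured Gromov-Hausdorff convergence of renormalized spaces.

Suppose $M_j$ is given. It has maximal volume growth, so we can choose $r_j\geq j$ with
\begin{align}
\Big|\frac{V(\lambda r_j)}{V(r_j)}-\lambda^n\Big|\leq\frac1j\qquad\text{for }\ \frac1j\leq\lambda\leq j.\label{rj}
\end{align}
By Lemma \ref{lem block}, choose $N=N_\eta$ within distance $1/j$ of $X_*$, such that its cone $E$ at the origin has $v(E)<v(E_j)$. By $(*)$ we can change $M_j$ so that its end becomes the end of $\partial E$. We do this outside $B(y,jr_j)$, and outside all balls $B(y,i\lambda_i)$ from the earlier stages $i<j$. Call the result $M_j'$.

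For large $\lambda_j$, the hypersurface $\lambda_jN$ contains as large a neighborhood of the vertex of $\partial E$ as we wish. Replace a fixed such neighborhood by the corresponding compact part of $M_j'$. This gives a smooth complete manifold $M_{j+1}$ with $Rc\geq0$, whose end is again that of an elliptic cone. As $\lambda_j\to\infty$, the diameter and volume of the inserted part of $\lambda_j^{-1}M_{j+1}$ tend to zero. So $\lambda_j^{-1}M_{j+1}\to N$. Fix $\lambda_j\geq j$ so large that $\lambda_j^{-1}M_{j+1}$ is within $2/j$ of $X_*$, and that the balls preserved above are unchanged.

The manifolds $M_j$ agree on larger and larger balls around $y$. They therefore define a complete noncompact manifold $M$ with $Rc\geq0$. It agrees with $M_{j+1}$ on $B(y,j\lambda_j)$, so $\lambda_j^{-1}M\to X_*$. By (\ref{L}) and (\ref{Cstar}), $C_*\in\LL(M)$. By (\ref{rj}) and Proposition \ref{prop seq}, $c_n\in\LL(M)$. Since $\LL(M)$ is an interval, it contains $[c_n,C_*]$.
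\qed

\end{document}
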